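\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\stto}{\xrightarrow{\cF\text{-st}}}
\DeclareMathOperator*{\Argsup}{Argsup}
\DeclareMathOperator*{\argsup}{arg\,sup}

\title{The level of oscillating Brownian motion: a short proof of
$n$-consistency and of the stable Poisson limit of the MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
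\maketitle

\begin{abstract}
For oscillating Brownian motion observed at $n$ equidistant times in $[0,1]$,
Brutsche and Rohde showed that the maximum likelihood estimator of the switching
level converges stably, at rate $n$, to the maximizer of a two-sided Poisson
process with drift. We give a short and self-contained proof of their theorem.
It rests on the fact that the transition density with respect to the speed
measure is monotone in the level. Hence the log-likelihood is the sum of a
continuous monotone function and a multiple of a counting function. One
Hellinger bound then yields the rate $n$ on the whole real line in a single
step, and finite-dimensional distributions suffice to identify the limit.
\end{abstract}

\section{Introduction}

Fix two distinct numbers $\alpha,\beta>0$ and a standard Brownian motion $W$.
Oscillating Brownian motion (OBM) with level $\rho\in\R$ is the unique strong
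solution \citep{LeGall} of
\begin{equation}\label{eq:sde}
dX_t=\big(\alpha\1_{\{X_t<\rho\}}+\beta\1_{\{X_t\ge\rho\}}\big)\,dW_t,
\qquad X_0=x_0\in\R,\quad t\in[0,1].
\end{equation}
This Markov process goes back to \citet{KW}, who computed its transition density
$p_t^\rho(x,y)$. We work with the version \eqref{eq:density} below, which is
c\`adl\`ag in $\rho$ and jumps at $\rho=y$.

The statistical problem is to recover the true level $\rho_0$ from
$X_0,X_{1/n},\dots,X_1$ when $\alpha$ and $\beta$ are known. For a known level,
estimation of $\alpha$ and $\beta$ is treated by \citet{LP}, and estimation of
the local time by \citet{Maz}. The limit theory of the maximum likelihood
estimator (MLE) of the level is due to \citet{BR}. Their theorem is in turn the
starting point of \citet{BHR}, who cover long time horizons and unknown
volatilities, and the stable limit theorem developed for its proof has been
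generalized by \citet{Bru}. We know of no proof other than the original one.
The purpose of this article is to give a much shorter one.

For a c\`adl\`ag function $f$ on $\R$, put $f^*(z)=\max\{f(z-),f(z)\}$ and
$\Argsup f=\{z\in\R: f^*(z)=\sup f\}$. If this set has exactly one element, we
call it $\argsup f$. Consider the log-likelihood ratio on the scale $1/n$,
\[
\ell_n(z)=\sum_{k=1}^n\log
\frac{p_{1/n}^{\rho_0+z/n}(X_{(k-1)/n},X_{k/n})}
     {p_{1/n}^{\rho_0}(X_{(k-1)/n},X_{k/n})},\qquad z\in\R .
\]
An MLE is any estimator $\hat\rho_n$ such that
$\hat z_n:=n(\hat\rho_n-\rho_0)$ belongs to $\Argsup\ell_n$ whenever this set is
not empty.

Let $(\cF_t)_{t\in[0,1]}$ be the augmented filtration of $W$ and $\cF=\cF_1$.
We write $L_t$ for the semimartingale local time of $X$ at $\rho_0$ and
$L=L_1$. Extend $(\Omega,\cF,\Pr)$ by taking its product with a space that
carries two independent standard Poisson processes $N$ and $N'$. With
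\[
D=\frac1{\beta^2}-\frac1{\alpha^2},\qquad
\gamma=\log\frac{\beta^2}{\alpha^2},
\]
define
\begin{equation}\label{eq:limit}
\ell(z)=Dz+\gamma\,\Pi(z),\qquad
\Pi(z)=\begin{cases}N(z/\beta^2),& z\ge0,\\
-N'\big((|z|/\alpha^2)-\big),& z<0.\end{cases}
\end{equation}
This is the limit process of \citet{BR}, whose constants are
$b_{\alpha,\beta}=D+\gamma/\beta^2$ and $b'_{\alpha,\beta}=-D-\gamma/\alpha^2$.

\begin{thm}[{\citealp[Theorem~1.1]{BR}}]\label{thm:main}
On $\{L>0\}$, the function $z\mapsto\ell(zL)$ almost surely has a unique
$\argsup$, and
\[
n(\hat\rho_n-\rho_0)\1_{\{L>0\}}\ \stto\
\argsup_{z\in\R}\ell(zL)\,\1_{\{L>0\}} .
\]
\end{thm}

\paragraph*{Overview of the proof}
We split $\ell_n$ in the same way as $\ell$ in \eqref{eq:limit}. Let
\begin{equation}\label{eq:split}
\Pi_n(z)=\sum_{k=1}^n\big(\1_{\{X_{k/n}\le\rho_0+z/n\}}-\1_{\{X_{k/n}\le\rho_0\}}\big),
\qquad S_n(z)=\ell_n(z)-\gamma\,\Pi_n(z).
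\end{equation}
The nondecreasing function $\Pi_n$ counts, with a sign, the observations between
$\rho_0$ and $\rho_0+z/n$. The theorem follows from two propositions.

\begin{prop}\label{prop:rate}
We have
\[
\lim_{K\to\infty}\limsup_{n\to\infty}
\Pr\Big(\sup_{|z|\ge K}\ell_n(z)\ge0,\ L>0\Big)=0 .
\]
\end{prop}

\begin{prop}\label{prop:local}
\leavevmode
\begin{itemize}
\item[(a)] The function $S_n$ is continuous and monotone on $\R$.
\item[(b)] For every $z\in\R$, $S_n(z)\to DzL$ in probability.
\item[(c)] For all $z_1,\dots,z_J\in\R$,
\[
\big(L,\Pi_n(z_1),\dots,\Pi_n(z_J)\big)\ \stto\
\big(L,\Pi(z_1L),\dots,\Pi(z_JL)\big).
\]
\end{itemize}
\end{prop}

The division into a rate and a local limit is that of \citet{BR}. So is the
insight that the Poisson part comes from the few observations between $\rho_0$
and $\rho_0+z/n$. Their proof expands the likelihood ratio in nine regimes and
obtains the rate by slicing and chaining on successively smaller scales. For
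the local limit, they prove tightness in the Skorohod space and extend the stable
limit theorems of \citet{Jac97,Jac03} to their setting.

The new ingredient here is the identity \eqref{eq:key}. After the transition
density is divided by the density of the speed measure, its derivative in the
level is given by one expression in all regimes, and this expression has a
constant sign. This has two consequences. First, the transition densities whose
level ranges over an interval have an explicit upper envelope. The jump of the
true density separates it from this envelope in Hellinger distance, on all scales
at once, so that Proposition~\ref{prop:rate} follows from Markov's inequality and
a union bound. Second, both terms of $\ell_n=S_n+\gamma\Pi_n$ are monotone, so no
tightness in a function space is needed. The drift $D$ is read off from the fact
that densities integrate to one.

The other ideas are classical. Continuity of transition densities with respect to
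the speed measure is a general feature of one-dimensional diffusions \citep{IM}.
Rates for the MLE are derived from the square root of the likelihood ratio by
\citet{IH}, in whose Chapter~V a limit of the form \eqref{eq:limit} appears for
i.i.d.\ data with a discontinuous density. For upper envelopes see \citet{Wald}
and \citet{WS}, and for Hellinger arguments with dependent data see \citet{DV} and
\citet{vdG}. Lemma~\ref{lem:poisson} combines the compensator approach to Poisson
limits \citep{Fre,Bro} with the device of testing against martingales of the
underlying filtration \citep{Jac97}. Local time approximations like
Lemma~\ref{lem:lln} are known \citep{Jac98,LP,Maz}. Both lemmas are proved below.
Apart from the existence of $X$ and its transition density, we use only textbook
facts. From stochastic calculus, these are Tanaka's formula, the occupation times
formula and the continuity of martingales in a Brownian filtration
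\citep[Chapters~V and~VI]{RY}.

Section~\ref{sec:thm} deduces the theorem from the two propositions.
Section~\ref{sec:lik} establishes the monotone structure of the likelihood and
the approximation of the local time. Propositions~\ref{prop:rate}
and~\ref{prop:local} are proved in Sections~\ref{sec:rate} and~\ref{sec:local}.
By translation we assume $\rho_0=0$ from now on.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

\paragraph*{Preliminaries on stable convergence}
Let $\tilde\Pr$ and $\tilde\E$ refer to the extended space. The notation
$Z_n\stto Z$ means that $\E[Vf(Z_n)]\to\tilde\E[Vf(Z)]$ for all bounded continuous
$f$ and all bounded $\cF$-measurable $V$. Since $V$ is a uniform limit of simple
functions, it is equivalent to require, for every $F\in\cF$ with $\Pr(F)>0$, that
the law of $Z_n$ under $\Pr_F=\Pr(\,\cdot\mid F)$ converges weakly to the law of
$Z$ under $\tilde\Pr_F=\tilde\Pr(\,\cdot\mid F)$.

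We also note that for c\`adl\`ag $f$,
\begin{equation}\label{eq:nonempty}
\sup_{|z|\ge K}f(z)<f(0)\quad\Longrightarrow\quad
\emptyset\ne\Argsup f\subset[-K,K].
\end{equation}
Indeed, a maximizing sequence then has a monotone subsequence in $[-K,K]$, whose
limit belongs to $\Argsup f$.

\begin{lemma}\label{lem:unique}
Almost surely, $\Argsup\ell$ consists of a single point.
\end{lemma}

\begin{proof}
Put $t=\beta^2/\alpha^2\neq1$. By the strong law of large numbers, $\ell(z)/|z|$
tends to $\beta^{-2}(1-t+\log t)$ as $z\to\infty$ and to
$\alpha^{-2}(1-t^{-1}+\log t^{-1})$ as $z\to-\infty$. Both limits are negative,
so $\Argsup\ell\neq\emptyset$ by \eqref{eq:nonempty}. For uniqueness we argue as
in \citet{BR}. Between its jumps, $\ell$ has slope $D\ne0$, so every point of
$\Argsup\ell$ is a jump point of $\Pi$. Enumerate the jump points in increasing
order as $(T_i)_{i\in\Z}$, with $T_0<0<T_1$. If $\ell^*(T_i)=\ell^*(T_j)$, then
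$D(T_i-T_j)\in\gamma\Z$. For $i\ne j$ this has probability zero, because
$T_i-T_j$ has a density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\{L>0\}$ we have $\argsup_z\ell(zL)=L^{-1}\argsup\ell$, which is well defined
by Lemma~\ref{lem:unique}. On $\{L=0\}$ both sides of the asserted convergence
vanish. It therefore suffices to fix $F\in\cF$ with $F\subset\{L>0\}$ and
$\Pr(F)>0$, and to show that the law of $\hat z_n$ under $\Pr_F$ converges to the
law of $\argsup_z\ell(zL)$ under $\tilde\Pr_F$.

Since $\ell_n(0)=0$, Proposition~\ref{prop:rate} and \eqref{eq:nonempty} show
that $(\hat z_n)$ is tight under $\Pr_F$ and that
$\Pr_F(\Argsup\ell_n=\emptyset)\to0$. By Proposition~\ref{prop:local}(b),(c) and
Prohorov's theorem, every subsequence has a further subsequence along which,
under $\Pr_F$,
\[
\big(\hat z_n,(S_n(y),\Pi_n(y))_{y\in\Q}\big)\ \Longrightarrow\
\big(\zeta,(S_\infty(y),\Pi_\infty(y))_{y\in\Q}\big)
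\quad\text{in }\R\times(\R^2)^{\Q},
\]
where $(S_\infty,\Pi_\infty)$ has the law of $(DyL,\Pi(yL))_{y\in\Q}$ under
$\tilde\Pr_F$. Extend $S_\infty$ and $\Pi_\infty$ to $\R$ by right limits. Then
$S_\infty$ is linear and $\ell_\infty=S_\infty+\gamma\Pi_\infty$ has the law of
$(\ell(zL))_{z\in\R}$ under $\tilde\Pr_F$. In view of Lemma~\ref{lem:unique}, it
remains to prove that $\zeta\in\Argsup\ell_\infty$ almost surely.

For rational $a<b$ and $n\le\infty$, put
\[
B_n(a,b)=\max\{S_n(a),S_n(b)\}+\max\{\gamma\Pi_n(a),\gamma\Pi_n(b)\}.
\]
As $S_n$ and $\Pi_n$ are monotone, $\ell_n^*\le B_n(a,b)$ on $(a,b)$. For finite
$n$ and $y\in\Q$, the event $\{a<\hat z_n<b,\ \ell_n(y)>B_n(a,b)\}$ can therefore
occur only if $\Argsup\ell_n=\emptyset$. It is defined by an open condition, so
the portmanteau theorem shows that
$\{a<\zeta<b,\ \ell_\infty(y)>B_\infty(a,b)\}$ is a null set. Outside the union
of these countably many null sets, let $a\uparrow\zeta$ and $b\downarrow\zeta$.
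This gives $\ell_\infty(y)\le\ell_\infty^*(\zeta)$ for all rational $y$, and by
right-continuity for all real $y$.
\end{proof}

\section{The log-likelihood function and its monotone structure}\label{sec:lik}

Let $\varphi$ be the standard normal density and $\psi(x)=e^{-|x|}$. The letters
$c$ and $C$ denote positive constants that may change from line to line. They
depend only on $\alpha$ and $\beta$, and in Lemma~\ref{lem:lln} also on $f$. Put
$\sigma(y)=\alpha$ for $y\le0$ and $\sigma(y)=\beta$ for $y>0$, and
\[
\sigma_*=\frac{2\alpha\beta}{\alpha+\beta},\qquad
\kappa=\frac{\alpha-\beta}{\alpha+\beta},\qquad
r=r(x,y)=\frac{|x|}{\sigma(x)}+\frac{|y|}{\sigma(y)} .
\]
The transition density of OBM \citep{KW} is
\begin{equation}\label{eq:density}
p_t^\rho(x,y)=\frac{q_t(x-\rho,y-\rho)}{\sigma(y-\rho)^2},\qquad
q_t(x,y)=\frac1{\sqrt t}\,q\Big(\frac x{\sqrt t},\frac y{\sqrt t}\Big),
\end{equation}
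where
\begin{equation}\label{eq:q}
q(x,y)=\begin{cases}
\sigma(y)\,\varphi\Big(\dfrac{x-y}{\sigma(y)}\Big)
 +\big(\sigma_*-\sigma(y)\big)\varphi(r),& xy>0,\\[2mm]
\sigma_*\,\varphi(r),& xy\le0.
\end{cases}
\end{equation}
Since $\sigma_*-\alpha=-\kappa\alpha$ and $\sigma_*-\beta=\kappa\beta$, this
agrees at every point with the four-case formula (3.1) of \citet{BR}. The
function $q_t$ is the transition density for $\rho=0$ with respect to
$m(dy)=\sigma(y)^{-2}dy$, which is the speed measure up to normalization. We
abbreviate $m(f)=\int f\,dm$ and
\begin{equation}\label{eq:pv}
q^v(x,y)=q(x-v,y-v),\qquad
p^v(x,y)=p_1^v(x,y)=q^v(x,y)\big(\alpha^{-2}+D\1_{\{y>v\}}\big),
\end{equation}
as well as $p=p^0$.

\begin{lemma}\label{lem:q}
The function $q$ is bounded and Lipschitz continuous, and
\begin{gather}
\sigma_*\varphi(r)\le q(x,y)\le C\psi(x-y),\label{eq:bounds}\\
|q^v(x,y)-q(x,0)|\le C(|v|+|y|)\,\psi(x)\qquad\text{for }|v|,|y|\le1.
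\label{eq:lip}
\end{gather}
Moreover, with $r_v=r(x-v,y-v)$,
\begin{equation}\label{eq:key}
\frac{\partial}{\partial v}q^v(x,y)=2\kappa\,r_v\,\varphi(r_v)
\qquad\text{for all }x,y,v\in\R.
\end{equation}
In particular, $q^v$ increases with $v$ if $\alpha>\beta$ and decreases with $v$
if $\alpha<\beta$.
\end{lemma}

\begin{proof}
In a quadrant where $xy>0$ we have $|x-y|/\sigma(y)\le r$, with equality in the
limit at its boundary. This gives the continuity of $q$ and the lower bound in
\eqref{eq:bounds}. All arguments of $\varphi$ in \eqref{eq:q} are at least
$|x-y|/\max\{\alpha,\beta\}$ in absolute value. Hence
$q+|\nabla q|\le C\psi(x-y)$ off the coordinate axes. Together with continuity,
this yields the upper bound, the Lipschitz property and \eqref{eq:lip}.

The term $\varphi((x-y)/\sigma(y))$ does not change when $x$ and $y$ are shifted
by the same amount within a quadrant. For $v\notin\{x,y\}$, the derivative
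$\partial_vq^v(x,y)$ is therefore $r_v\varphi(r_v)$ multiplied by the coefficient
of $\varphi(r)$ in \eqref{eq:q} and by $-\partial_vr_v$. According as $v$ lies
below, between or above the points $x$ and $y$, the product of the last two
factors is
\[
(\sigma_*-\beta)\,\frac2\beta,\qquad
\sigma_*\Big(\frac1\beta-\frac1\alpha\Big)\qquad\text{or}\qquad
(\sigma_*-\alpha)\Big(-\frac2\alpha\Big).
\]
All three numbers equal $2\kappa$. By continuity, \eqref{eq:key} extends to
$v\in\{x,y\}$.
\end{proof}

Put $Y_k=\sqrt n\,X_{k/n}$ and $\cG_k=\cF_{k/n}$. By \eqref{eq:density},
$(Y_k)_{0\le k\le n}$ is a $(\cG_k)$-Markov chain with transition density $p$, and
\begin{equation}\label{eq:rescaled}
\ell_n(\sqrt n\,v)=\sum_{k=1}^n\log\frac{p^v}{p}(Y_{k-1},Y_k),\qquad
S_n(\sqrt n\,v)=\sum_{k=1}^n\log\frac{q^v}{q}(Y_{k-1},Y_k).
\end{equation}
The second formula follows from the first and \eqref{eq:split}, because
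$\log(\sigma(y)^2/\sigma(y-v)^2)=\gamma(\1_{\{y\le v\}}-\1_{\{y\le0\}})$. The
local time enters through the next lemma.

\begin{lemma}\label{lem:lln}
If $f$ is measurable and $f/\psi$ is bounded, then
\[
\Lambda_n(f):=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(Y_k)\ \longrightarrow\ m(f)\,L
\qquad\text{in mean square.}
\]
\end{lemma}

\begin{proof}
Let the process start at $x$. By the occupation times formula, its expected local
time at $y$ up to time $t$ equals $\int_0^tq_s(x,y)\,ds$ for almost every $y$. By
Tanaka's formula it equals $\E_x|X_t-y|-|x-y|$ for every $y$. Both expressions
are continuous in $y$, so they agree at $y=0$. Put
$\lambda_k=\sqrt n\,(L_{(k+1)/n}-L_{k/n})$. The Markov property and scaling give
\[
\E[\lambda_{k+i}\mid\cG_k]=\int_i^{i+1}q_t(Y_k,0)\,dt\quad(i\ge0),\qquad
\E[f(Y_{k+i})\mid\cG_k]=\int f(y)\,q_i(Y_k,y)\,m(dy)\quad(i\ge1).
\]
We have $q_t\le Ct^{-1/2}$, and $q_t$ is Lipschitz with constant $C/t$. Since
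$q(x,0)=\sigma_*\varphi(x/\sigma(x))$, also $|\partial_tq_t(x,0)|\le Ct^{-3/2}$.
Thus $|q_i(x,y)-q_t(x,0)|\le C(1+|y|)/i$ for $1\le i\le t\le i+1$. Consequently,
the $\cG_{k+1}$-measurable variables $\xi_k=f(Y_k)-m(f)\lambda_k$ satisfy
\[
\E|\xi_k|\le\frac C{\sqrt{k+1}},\qquad
\big|\E[\xi_j\mid\cG_{k+1}]\big|\le\frac C{j-k}\quad(j>k),
\]
where for $j=k+1$ we just use that $f$ is bounded and $q_t\le Ct^{-1/2}$. Hence
$\sum_{0\le k<j<n}|\E[\xi_k\xi_j]|\le C\sqrt n\log(2n)$. Moreover,
\[
\sum_{k=0}^{n-1}\E[\xi_k^2]\le
C\sqrt n+Cn\,\E\Big[L\max_{k<n}\big(L_{(k+1)/n}-L_{k/n}\big)\Big]=o(n)
\]
by dominated convergence, as $t\mapsto L_t$ is continuous and $\E[L^2]<\infty$ by
Tanaka's formula. Since $\Lambda_n(f)-m(f)L=n^{-1/2}\sum_{k<n}\xi_k$, the claim
follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:rate}}\label{sec:rate}

For a closed interval $I$, bounded or not, consider the envelope of the
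corresponding transition densities and its Hellinger affinity with the true one:
\[
p_I=\sup_{v\in I}p^v,\qquad H_I(x)=\int\sqrt{p_I(x,y)\,p(x,y)}\,dy>0 .
\]

\begin{lemma}\label{lem:hellinger}
There are constants $0<c_0\le1\le C_0$, depending only on $\alpha$ and $\beta$,
such that for every closed interval $I$ at distance $u>0$ from the origin and
every $x\in\R$,
\[
H_I(x)\le1+C_0\int_I\psi(x-y)\,dy-c_0\,(u\wedge1)\,\1_{[-1,1]}(x).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $I=[a,b]$ is bounded. Let $w=b$ if
$\alpha>\beta$ and $w=a$ if $\alpha<\beta$. By Lemma~\ref{lem:q}, $q^v\le q^w$ for
all $v\in I$. The second factor of $p^v$ in \eqref{eq:pv} depends on $v\in I$
only if $y\in(a,b]$. Therefore
\[
p_I(x,y)\le\bar p(x,y):=p^w(x,y)+|D|\,q^w(x,y)\1_{(a,b]}(y).
\]
Now $2\sqrt{\bar pp}=\bar p+p-(\sqrt{\bar p}-\sqrt p)^2$, and $p^w(x,\cdot)$ and
$p(x,\cdot)$ are probability densities. With \eqref{eq:bounds} we get
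\[
H_I(x)\le1+C\int_I\psi(x-y)\,dy
-\frac12\int\big(\sqrt{\bar p}-\sqrt p\big)^2(x,y)\,dy .
\]
It remains to bound the last integral from below for $|x|\le1$. On $(-u,u)$, the
function $\bar p(x,\cdot)$ coincides either with $\alpha^{-2}q^w(x,\cdot)$ or with
$\beta^{-2}q^w(x,\cdot)$, so it is $C$-Lipschitz there. The function $p(x,\cdot)$
is $C$-Lipschitz on each side of the origin, but at the origin it has a jump of
size $|D|\,q(x,0)\ge c$. Hence
\[
|\bar p-p|(x,y)+|\bar p-p|(x,-y)\ge c-Cy\qquad\text{for }0<y<u .
\]
For $0<y<u\wedge c/(2C)$, one of the two terms on the left is thus at least
$c/4$. Since $\bar p$ and $p$ are bounded by a constant,
$(\sqrt{\bar p}-\sqrt p)^2$ is at least a constant multiple of $(\bar p-p)^2$. So
the integral is at least a constant multiple of $u\wedge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
For $\varepsilon\in(0,1)$ let
\[
\Omega_n=\Big\{\Lambda_n(\1_{[-1,1]})\ge\varepsilon,\quad
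\Lambda_n(\psi)\le1/\varepsilon,\quad\max_{k\le n}|Y_k|\le n/2\Big\}.
\]
By Lemma~\ref{lem:lln} and because $\max_k|Y_k|\le\sqrt n\sup_{t\le1}|X_t|$, we
have $\lim_{\varepsilon\to0}\limsup_n\Pr(\Omega_n^c,L>0)=0$. So we may fix
$\varepsilon$ and prove the assertion with $\Omega_n$ in place of $\{L>0\}$.

Let $I$ and $u$ be as in Lemma~\ref{lem:hellinger}. By successive conditioning,
\[
Z_I=\prod_{k=1}^n\frac{\sqrt{(p_I/p)(Y_{k-1},Y_k)}}{H_I(Y_{k-1})}
\]
has expectation one. By \eqref{eq:rescaled}, the product of the numerators is at
least one on the event $A_I=\{\sup_{v\in I}\ell_n(\sqrt n\,v)\ge0\}$. By
Lemma~\ref{lem:hellinger} and $1+x\le e^x$, the product of the denominators is,
on $\Omega_n$, at most
\[
\exp\big(R_I-c_0\varepsilon\sqrt n\,(u\wedge1)\big),\qquad\text{where}\quad
R_I=C_0\sum_{k=0}^{n-1}\int_I\psi(Y_k-y)\,dy .
\]
Markov's inequality for $Z_I$ therefore gives
\begin{equation}\label{eq:markov}
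\Pr(A_I\cap\Omega_n)\le
\exp\Big(\sup_{\Omega_n}R_I-c_0\varepsilon\sqrt n\,(u\wedge1)\Big).
\end{equation}

Put $\delta=c_0\varepsilon/(4C_0)$ and
$I_j=[j\delta/\sqrt n,(j+1)\delta/\sqrt n]$ for $j\ge1$. For $I=\pm I_j$ we have
$\sqrt n\,(u\wedge1)=j\delta\wedge\sqrt n$. As $\psi$ is $1$-Lipschitz with values
in $[0,1]$, and $|y|\le2u$ on $I$, we have $\psi(x-y)\le\psi(x)+2(u\wedge1)$ for
$y\in I$. Thus, on $\Omega_n$,
\[
R_I\le C_0\delta\big(\Lambda_n(\psi)+2(j\delta\wedge\sqrt n)\big)
\le1+\frac{c_0\varepsilon}2\,(j\delta\wedge\sqrt n).
\]
For $I=\pm[n,\infty)$ we have $R_I\le C_0ne^{-n/2}\le C_0$ on $\Omega_n$.

For $K\ge1$, the set $\{v:\sqrt n\,|v|\ge K\}$ is covered by these two half-lines
and the finitely many intervals $\pm I_j$ with
$\lfloor K/\delta\rfloor\le j\le n^{3/2}/\delta$. Summing \eqref{eq:markov} over
this cover, we obtain
\[
\Pr\Big(\sup_{|z|\ge K}\ell_n(z)\ge0,\ \Omega_n\Big)
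\le2\sum_{j\ge\lfloor K/\delta\rfloor}e^{1-c_0\varepsilon\delta j/2}
+\frac{2n^{3/2}}\delta\,e^{1-c_0\varepsilon\sqrt n/2}
+2e^{C_0-c_0\varepsilon\sqrt n}.
\]
Now let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

The stable convergence comes from the following lemma on rare events.

\begin{lemma}\label{lem:poisson}
For every $n$ and $1\le k\le n$, let $\eta_k=\eta_{n,k}$ be a $\cG_k$-measurable
variable with values in $[0,1]$, and put $a_k=\E[\eta_k\mid\cG_{k-1}]$. Suppose
that $\max_ka_k\le\varepsilon_n$ for constants $\varepsilon_n\to0$, and that
$\sum_ka_k$ converges in probability to a finite random variable $A$. Then for
every bounded $\cF$-measurable $V$,
\[
\E\Big[V\prod_{k=1}^n(1-\eta_k)\Big]\longrightarrow\E\big[Ve^{-A}\big].
\]
\end{lemma}

\begin{proof}
Assume first that $\sum_ka_k\le R$ for a constant $R$, and let
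$\varepsilon_n\le1/2$. Then $M_k=\prod_{j\le k}(1-\eta_j)/(1-a_j)$ is a
$(\cG_k)$-martingale with
\[
M_0=1,\qquad0\le M_k\le e^{2R},\qquad|M_k-M_{k-1}|\le2e^{2R}(\eta_k+a_k).
\]
The sum $\sum_k(\eta_k+a_k)$ has a bounded second moment, because
$\E[(\sum_k(\eta_k-a_k))^2]\le\sum_k\E[\eta_k]\le R$. The bounded martingale
$U_t=\E[Ve^{-A}\mid\cF_t]$ is continuous, since the filtration is Brownian. Hence
$\max_k|U_{k/n}-U_{(k-1)/n}|\to0$ in mean square. By orthogonality of martingale
increments and the Cauchy--Schwarz inequality,
\begin{align*}
\big|\E[U_1M_n]-\E[U_1]\big|
&=\Big|\sum_{k=1}^n\E\big[(U_{k/n}-U_{(k-1)/n})(M_k-M_{k-1})\big]\Big|\\
&\le2e^{2R}\,\E\Big[\max_k|U_{k/n}-U_{(k-1)/n}|\sum_{k=1}^n(\eta_k+a_k)\Big]
\longrightarrow0 .
\end{align*}
This proves the claim, because $\prod_k(1-\eta_k)=M_n\prod_k(1-a_k)$, both
factors are bounded, and $\prod_k(1-a_k)\to e^{-A}$ in probability.

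In general, apply this to the variables $\eta_k\1_{\{a_1+\dots+a_k\le R\}}$. The
indicator is $\cG_{k-1}$-measurable, so the sum of their conditional expectations
is at most $R$ and converges to $A\wedge R$. The truncation changes the product
only on $\{\sum_ka_k>R\}$, and $\limsup_n\Pr(\sum_ka_k>R)\le\Pr(A\ge R)$. Let
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Part (a) follows from \eqref{eq:rescaled} and Lemma~\ref{lem:q}. Parts (b) and (c)
rely on the same limit. Let $h$ be bounded and measurable with compact support,
and let $v_n\to0$. By \eqref{eq:lip} and Lemma~\ref{lem:lln},
\begin{equation}\label{eq:comp}
\sum_{k=0}^{n-1}\int h(\sqrt n\,y)\,q^{v_n}(Y_k,y)\,dy
=\Lambda_n\big(q(\cdot,0)\big)\int h(y)\,dy+o(1)\Lambda_n(\psi)
\longrightarrow L\int h(y)\,dy
\end{equation}
in probability, since $m(q(\cdot,0))=\sigma_*(\alpha^{-1}+\beta^{-1})/2=1$.

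\medskip\noindent\textbf{The continuous part.}
Let $v=z/\sqrt n$, where $n$ is so large that $|v|\le1$. By \eqref{eq:rescaled},
\[
S_n(z)=\sum_{k=1}^n\log(1+\chi_k),\qquad
\chi_k=\frac{q^v-q}{q}(Y_{k-1},Y_k).
\]
Since $p(x,\cdot)$ and $p^v(x,\cdot)$ both integrate to one, \eqref{eq:pv} gives
\[
\E[\chi_k\mid\cG_{k-1}]
=\int\Big(\frac{q^v(Y_{k-1},y)}{\sigma(y)^2}-p^v(Y_{k-1},y)\Big)dy
=D\int_0^vq^v(Y_{k-1},y)\,dy .
\]
By \eqref{eq:comp}, the sum of these conditional expectations tends to $DzL$ in
probability.

For $|s|\le1$ we have $|r_s-r|\le C$, and thus $\varphi(r_s)\le e^{Cr}\varphi(r)$.
So \eqref{eq:key} yields $|q^v-q|\le C|v|e^{Cr}\varphi(r)$, and by the lower bound
in \eqref{eq:bounds},
\[
\frac{(q^v-q)^2}{q}(x,y)\le Cv^2e^{Cr}\varphi(r)\le Cv^2\psi(x)\psi(y).
\]
Integrating with respect to $m(dy)$ and using Lemma~\ref{lem:lln}, we find
\[
\E\sum_{k=1}^n\chi_k^2\le Cz^2n^{-1/2}\,\E[\Lambda_n(\psi)]\longrightarrow0 .
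\]
It follows that $\sum_k(\chi_k-\E[\chi_k\mid\cG_{k-1}])\to0$ in mean square. It
also follows that $S_n(z)-\sum_k\chi_k\to0$ in probability, because
$|\log(1+x)-x|\le x^2$ for $|x|\le1/2$. This proves (b).

\medskip\noindent\textbf{The counting part.}
We may assume that $z_1<\dots<z_J$ and that one of these points is $0$. As
$\Pi_n(0)=\Pi(0)=0$, it suffices to consider $L$ and the increments over the
intervals $(z_{j-1},z_j]$. For $s_1,\dots,s_J\ge0$, put
\[
g=\sum_{j=2}^J(1-e^{-s_j})\1_{(z_{j-1},z_j]},\qquad
\eta_k=g(nX_{k/n})=g(\sqrt n\,Y_k).
\]
Then $a_k=\int g(\sqrt n\,y)\,q(Y_{k-1},y)\,m(dy)\le C(z_J-z_1)/\sqrt n$. Since
$\sigma(\sqrt n\,y)=\sigma(y)$, we can apply \eqref{eq:comp} with $h=g/\sigma^2$
and $v_n=0$ to get $\sum_ka_k\to m(g)L$ in probability. For $F\in\cF$,
Lemma~\ref{lem:poisson} with $V=\1_Fe^{-s_1L}$ now shows that
\[
\E\Big[\1_F\exp\Big(-s_1L-\sum_{j=2}^Js_j\big(\Pi_n(z_j)-\Pi_n(z_{j-1})\big)\Big)\Big]
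\longrightarrow\E\big[\1_F\exp\big(-s_1L-m(g)L\big)\big].
\]
Given $\cF$, the increments $\Pi(z_jL)-\Pi(z_{j-1}L)$ are independent Poisson
variables with means $L\,m((z_{j-1},z_j])$. So the right-hand side equals the
left-hand side with $\Pi_n(z)$ replaced by $\Pi(zL)$ and $\E$ by $\tilde\E$. The
continuity theorem for Laplace transforms gives convergence in law under $\Pr_F$
whenever $\Pr(F)>0$. This proves (c).
\end{proof}

\end{document}
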